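\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{properties}{List of properties A}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal O}
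\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HFM}{H_{\mathrm{FM},L}^{(T)}}
\newcommand{\HFMl}[1]{H_{\mathrm{FM}}^{[#1]}}
\newcommand{\Heff}[1]{H_{\mathrm{eff},#1}}
\newcommand{\Heffl}[1]{H_{\mathrm{eff}}^{[#1]}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}

\title{The Floquet--Magnus expansion of unbounded operators\\ via formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Floquet--Magnus expansion replaces a rapidly driven quantum system by an autonomous one. Burgarth, Hillier, Lonigro and Richter recently justified it for unbounded Hamiltonians: its truncations are defined on smooth vectors, agree with effective Hamiltonians obtained by iterated integration by parts, have self-adjoint extensions, and approximate the true dynamics. We give a short proof of this theorem, with no additional hypotheses. Each assertion is deduced from one identity between formal power series, namely that the Dyson series is the exponential of the Magnus series. The error estimate then reduces to comparing two Taylor polynomials over a single period. No convergence theorem for the Magnus series and no approximation by bounded operators is used.
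\end{abstract}

\tableofcontents

\section{Introduction}

When a quantum system is driven with a short period $T$, one expects its evolution to stay close to that of a time-independent Hamiltonian. The Floquet--Magnus (FM) expansion \cite{Magnus,COR,BCOR} proposes such a Hamiltonian, in the form of a power series in $T$ whose coefficients are integrals of nested commutators. For an unbounded Hamiltonian the usual convergence criteria do not apply, and even a finite truncation raises three questions: on which vectors it is defined, whether it generates a unitary group, and how well this group follows the true evolution.

Error bounds that do not need convergence of the series were obtained for Magnus integrators by Hochbruck and Lubich \cite{HL}, and for driven lattice systems by Kuwahara, Mori and Saito \cite{KMS}. For general bounded Hamiltonians, Dey, Lonigro, Yuasa and Burgarth \cite{DLYB} iterated the integration by parts of \cite{BFGY} and arrived at effective Hamiltonians which turn out to be the FM truncations.

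Burgarth, Hillier, Lonigro and Richter \cite{BHLR} answered all three questions for a large class of unbounded Hamiltonians. Their proof extends the iterated integration by parts to unbounded operators and tracks the powers of $T$ in it. To obtain symmetry and agreement with the FM expansion, it first treats bounded Hamiltonians, using a non-unitary version of the same formula, the convergence theorem for the Magnus series and a norm estimate for the logarithm. It then returns to the unbounded case through spectral cut-offs. Such cut-offs were studied further by Magnot \cite{Magnot}, who shows that the FM coefficients of the cut-off Hamiltonians converge. We know of no other proof of the theorem of \cite{BHLR}.

The purpose of this paper is to show that these steps can be dispensed with. The continuous operators on the space of smooth vectors form an algebra. In formal power series over this algebra, Magnus's identity
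\begin{equation}\label{eq:idea}
 \text{Dyson series}=\exp(\text{Magnus series})
\end{equation}
has a proof of a few lines, because each coefficient is a finite sum. Everything else follows from \eqref{eq:idea}. The true and the effective evolution have the same Taylor polynomial over one period, and the errors of successive periods add up by unitarity. Time reversal inverts the one-period Dyson series, hence changes the sign of its logarithm, and this yields self-adjoint extensions. The agreement with the integration-by-parts construction takes one differentiation.

The ingredients are classical, and our contribution is the observation that they suffice. Identity \eqref{eq:idea} and its proof by differentiating the exponential go back to Magnus \cite{Magnus}; see \cite{BCOR}, and \cite{BLM} for a treatment in formal series with applications to error estimates. Matching a near-identity map with an autonomous flow and summing local errors is the standard pattern of backward error analysis \cite[Ch.~IX]{HLW}, and is closely related to stroboscopic averaging \cite{CCMM}. From \cite{BHLR} we take the hypotheses, the Fr\'echet-space reading of them, and the use of von Neumann's criterion. The idea of identifying two effective Hamiltonians through their evolutions over one period appears in \cite{DLYB}. No result of \cite{BHLR,DLYB} is used in our proofs. Apart from calculus, we rely only on the spectral theorem and von Neumann's criterion.

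Section~\ref{sec:main} contains the hypotheses and the theorem. In Section~\ref{sec:magnus} we prove \eqref{eq:idea}, and in Section~\ref{sec:eff} we deduce the three parts of the theorem, independently of one another. Section~\ref{sec:ibp} recovers the integration-by-parts formula of \cite{BHLR}, which the proof does not need.

\section{Main results}\label{sec:main}

\subsection{General setting}

Let $H_0$ be a self-adjoint operator on a Hilbert space $\HH$, and put
\[
 \D=\mathcal C^\infty(H_0)=\bigcap_{m\ge1}\Dom(H_0^m),\qquad
 \norm{\psi}_m=\norm{(1+|H_0|)^m\psi},\quad m\in\N_0 .
\]
By the spectral theorem, $\D$ is dense in $\HH$ and complete for this increasing family of norms, and $\norm{\psi}_m$ is equivalent to $\norm{H_0^m\psi}+\norm{\psi}$. Limits, derivatives and Riemann integrals of $\D$-valued functions are taken in all these norms, so they are also valid in $\HH$. Families of operators are differentiated and integrated vector by vector. We write $\LL$ for the algebra of continuous linear maps $\D\to\D$.

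The following hypotheses are those of \cite[Sec.~2.1]{BHLR}, with the same numbering, expressed through the norms $\norm{\cdot}_m$. In A.6 we keep only the part concerning small $T$.

\begin{properties}
Let $(H(t))_{t\in\R}$ be operators on $\HH$ and, for each $T>0$, let $(U^{(T)}(t))_{t\in\R}$ be unitaries with $U^{(T)}(0)=\one$. Below, $\psi$ ranges over $\D$.
\begin{enumerate}[label=\textbf{A.\arabic*},leftmargin=3em,itemsep=1pt]
\item Each $H(t)$ is defined on $\D$ and maps $\D$ into itself.
\item Each $U^{(T)}(t)$ maps $\D$ into itself.
\item The curve $t\mapsto H(t)\psi$ is continuous in $\D$.
\item The curve $t\mapsto U^{(T)}(t)\psi$ is differentiable in $\D$, with derivative $-\iu H(t/T)U^{(T)}(t)\psi$.
\item Given $m$ and a compact interval $I$, there are $C,m'$ such that $\norm{H(t)\psi}_m\le C\norm{\psi}_{m'}$ for all $t\in I$ and all $\psi$.
\item Given $m$ and a compact interval $I$, there are $C,m'$ and $T_0>0$ such that $\norm{U^{(T)}(t)\psi}_m\le C\norm{\psi}_{m'}$ for all $t\in I$, $0<T<T_0$ and all $\psi$.
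\item $H(t+1)\psi=H(t)\psi$ for all $t$.
\item Each $H(t)$ is symmetric on $\D$.
\item There is a conjugation $J$ (an antiunitary involution of $\HH$) with $J\D\subseteq\D$ and $JH(t)\psi=H(-t)J\psi$ for all $t$.
\end{enumerate}
\end{properties}

From now on $H(t)$ is restricted to $\D$. Note that a time-independent operator on $\D$ satisfies A.1, A.3 and A.5 precisely when it belongs to $\LL$.

\subsection{The two constructions and the theorem}

Fix $L\in\N_0$. Put $A(s)=-\iu H(s)$ and $\ad_X=[X,\cdot\,]$, and define the Bernoulli numbers by $\beta(z)=z/(\e^z-1)=\sum_{j\ge0}B_jz^j/j!$. The \emph{Magnus terms} are $\Omega_1(s)=\int_0^sA(r)\dd r$ and, for $n\ge2$,
\begin{equation}\label{eq:magnus}
 \Omega_n(s)=\sum_{j=1}^{n-1}\frac{B_j}{j!}
 \sum_{\substack{k_1+\dots+k_j=n-1\\ k_1,\dots,k_j\ge1}}
 \int_0^s\ad_{\Omega_{k_1}(r)}\cdots\ad_{\Omega_{k_j}(r)}A(r)\dd r .
\end{equation}
Replacing $H(t)$ by $H(t/T)$ turns $\Omega_n(t)$ into $T^n\Omega_n(t/T)$. The truncated FM expansion at period $T$ is therefore the operator, with domain $\D$,
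\begin{equation}\label{eq:FM}
 \HFM=\sum_{l=0}^LT^l\HFMl{l},\qquad \HFMl{l}=\iu\,\Omega_{l+1}(1).
\end{equation}

The construction of \cite{DLYB,BHLR} starts instead from an ansatz
\begin{equation}\label{eq:ansatz}
 G(T)=\sum_{l=0}^LT^lG_l,\qquad G_l\in\LL .
\end{equation}
With $\K_t(X)=G(T)X-XH(t/T)$ and $S_0=\one$, one defines
\begin{equation}\label{eq:actions}
 M_j[G]=\frac1T\int_0^T\K_r(S_j(r))\dd r,\qquad
 S_{j+1}(t)=\int_0^t\K_r(S_j(r))\dd r-tM_j[G],
\end{equation}
and asks that
\begin{equation}\label{eq:condition}
 \sum_{j=0}^L(-\iu)^jM_j[G]\,\psi=\bigo(T^{L+1})\quad\text{as }T\to0,\text{ for every }\psi\in\D .
\end{equation}
As we shall see, $M_j[G]$ is a polynomial in $T$. Writing $[P]^{[l]}$ for the $l$th coefficient of a polynomial $P$, the effective Hamiltonians $\Heff{k}(T)=\sum_{l\le k}T^l\Heffl{l}$ of \cite{BHLR} are given by
\begin{equation}\label{eq:recursion}
 \Heffl{0}=\int_0^1H(s)\dd s,\qquad
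 \Heffl{l}=-\sum_{j=1}^l(-\iu)^j\bigl[M_j[\Heff{L-j}]\bigr]^{[l]},\quad 1\le l\le L .
\end{equation}

The main result of \cite{BHLR} is stated there as the second and third theorems of Sec.~2.1. The following theorem contains both.

\begin{maintheorem}[see Propositions~\ref{prop:ident}, \ref{prop:error} and~\ref{prop:sa}]\label{thm:main}
Assume A.1, A.3 and A.5, and let $L\in\N_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $\HFMl{l}$ are well defined and belong to $\LL$. The recursion \eqref{eq:recursion} is well posed, and $\Heffl{l}=\HFMl{l}$ for $0\le l\le L$. Moreover, $\HFM$ is the one and only polynomial of the form \eqref{eq:ansatz} that satisfies \eqref{eq:condition}.
\item Assume A.1--A.7 and, for each small $T$, let $\hat H_T$ be any self-adjoint extension of $\HFM$. Then, for all $\psi\in\D$, $t\in\R$ and $q\in\Z$, as $T\to0$,
\begin{align}
 \bigl(\e^{-\iu t\hat H_T}-U^{(T)}(t)\bigr)\psi&=\bigo(T),\label{eq:est1}\\
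 \bigl(\e^{-\iu qT\hat H_T}-U^{(T)}(qT)\bigr)\psi&=\bigo(T^{L+2}).\label{eq:est2}
\end{align}
\item If A.8 holds, $\HFM$ is symmetric. If A.7--A.9 hold, it has a self-adjoint extension for every $T>0$. In particular, \eqref{eq:est1} and \eqref{eq:est2} hold under A.1--A.9.
\end{enumerate}
\end{maintheorem}

The theorems in Secs.~2.2 and~2.3 of \cite{BHLR} verify A.1--A.9 for two classes of models. We do not revisit those verifications, which can be combined with Theorem~\ref{thm:main} as they stand.

\section{The Magnus identity on smooth vectors}\label{sec:magnus}

Properties A.1, A.3 and A.5 are assumed in this section and the next.

\subsection{Regular operator families}

We call a family $(X(s))_{s\in\R}$ of linear maps $\D\to\D$ \emph{regular} if it satisfies A.3 and A.5 in place of $H$. We call it $C^1$ if, in addition, there is a regular family $X'$ with $(X(s)\psi)'=X'(s)\psi$ for all $\psi\in\D$. The following lemma settles all questions of domains.

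\begin{lemma}\label{lem:calculus}
Let $X,Z$ be regular families and $v\colon\R\to\D$ a continuous curve.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The curve $Xv$ is continuous, $X+Z$ and $XZ$ are regular, and $s\mapsto\int_0^sX(r)\dd r$ is $C^1$ with derivative $X$.
\item If $X$ is $C^1$ and $v$ is differentiable, then $(Xv)'=X'v+Xv'$. In particular, if $X$ and $Z$ are $C^1$, so is $XZ$, and $(XZ)'=X'Z+XZ'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s_n\to s$ and $\phi_n\to\phi$ in $\D$, then for every $m$
\begin{equation}\label{eq:joint}
 \norm{X(s_n)\phi_n-X(s)\phi}_m\le C\norm{\phi_n-\phi}_{m'}+\norm{(X(s_n)-X(s))\phi}_m\to0 .
\end{equation}
Hence $Xv$ is continuous, and in particular so is $XZ\psi$. The bound A.5 passes to sums, products and primitives by adding, composing and integrating the given bounds. The fundamental theorem of calculus completes (i). For (ii), write the difference quotient of $Xv$ as
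\[
 X(s+h)\frac{v(s+h)-v(s)}h+\frac{X(s+h)-X(s)}h\,v(s)
\]
and apply \eqref{eq:joint} to the first term. Then take $v=Z\psi$.
\end{proof}

By induction on $n$, each $\Omega_n$ is well defined and $C^1$. In particular, $\HFMl{l}\in\LL$.

\subsection{Formal power series}

Let $\eps$ be an indeterminate. We consider formal series $\sum_{n\ge0}\eps^nX_n$ with regular coefficients, differentiated in $s$ term by term. A congruence modulo $\eps^N$ means equality of the coefficients of order less than $N$. If $X$ has no term of order zero, each coefficient of $\e^X$ and of $\log(\one+X)$ is a finite sum of products of coefficients of $X$, and the formal identities $\e^X\e^{-X}=\one$ and $\log\e^X=X$ hold. For two such series, therefore,
\begin{equation}\label{eq:injective}
 \e^X\equiv\e^Z\pmod{\eps^N}\quad\Longleftrightarrow\quad X\equiv Z\pmod{\eps^N}.
\end{equation}

The Magnus series is $\Omega=\sum_{n\ge1}\eps^n\Omega_n$. The Dyson series is $Y=\sum_{n\ge0}\eps^nY_n$, where
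\begin{equation}\label{eq:dyson}
 Y_0=\one,\qquad Y_{n+1}(s)=\int_0^sA(r)Y_n(r)\dd r .
\end{equation}
It satisfies $Y'=\eps AY$ and $Y(0)=\one$. For a series $Z$ with $C^1$ coefficients, the equation $Z'=\eps AZ$ says that $Z_0'=0$ and $Z_{n+1}'=AZ_n$. It thus determines $Z$ from $Z(0)$, so that
\begin{equation}\label{eq:unique}
 Z'=\eps AZ\quad\Longrightarrow\quad Z(s)=Y(s)Z(0).
\end{equation}

\begin{proposition}[Magnus identity]\label{prop:magnus}
We have $Y(s)=\e^{\Omega(s)}$ for all $s\in\R$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ denote left and right multiplication by $\Omega$. These maps commute and raise the order in $\eps$, so they can be substituted into any scalar power series in two variables. Since $\ad_\Omega=x-y$, the definition of the Magnus terms reads $\Omega'=\beta(x-y)(\eps A)$. As scalar power series,
\[
 \sum_{a,b\ge0}\frac{x^ay^b}{(a+b+1)!}=\frac{\e^x-\e^y}{x-y}=\e^y\beta(x-y)^{-1}.
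\]
The product rule of Lemma~\ref{lem:calculus} now gives
\[
 (\e^\Omega)'=\sum_{a,b\ge0}\frac{\Omega^a\,\Omega'\,\Omega^b}{(a+b+1)!}
 =\e^y\beta(x-y)^{-1}\Omega'=\e^y(\eps A)=\eps A\,\e^\Omega .
\]
As $\Omega(0)=0$, the claim follows from \eqref{eq:unique}.
\end{proof}

Put $F(\eps)=\sum_{l=0}^L\eps^l\HFMl{l}$, so that $\HFM=F(T)$. By \eqref{eq:FM}, $-\iu\eps F(\eps)$ is the truncation of $\Omega(1)$ at degree $L+1$. Proposition~\ref{prop:magnus} and \eqref{eq:injective} therefore characterise $F$ as follows.

\begin{corollary}\label{cor:match}
A polynomial $G$ of the form \eqref{eq:ansatz} satisfies $\e^{-\iu\eps G(\eps)}\equiv Y(1)\pmod{\eps^{L+2}}$ if and only if $G=F$.
\end{corollary}

\section{Properties of the effective Hamiltonians}\label{sec:eff}

\subsection{Relation to the integration-by-parts construction}

We begin with part (i) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:ident}
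For polynomials of the form \eqref{eq:ansatz}, condition \eqref{eq:condition} is equivalent to the recursion \eqref{eq:recursion}. Both have exactly one solution, namely $F$.
\end{proposition}

\begin{proof}
Write $G=G(\eps)$, and define $\sigma_0=\one$ and
\[
 \rho_j=\int_0^1(G\sigma_j-\sigma_jH)\dd r,\qquad
 \sigma_{j+1}(s)=\int_0^s(G\sigma_j-\sigma_jH-\rho_j)\dd r .
\]
By Lemma~\ref{lem:calculus} these are polynomials in $\eps$, with coefficients in $\LL$ and with $C^1$ coefficients respectively. For $j\ge1$ we have $\sigma_j(0)=\sigma_j(1)=0$. Substituting $t=Ts$ in \eqref{eq:actions} shows, by induction, that $S_j(Ts)=T^j\sigma_j(s)$ and $M_j[G]=T^j\rho_j$ at $\eps=T$. Hence \eqref{eq:condition} says that
\begin{equation}\label{eq:R}
 R:=\sum_{j=0}^L(-\iu\eps)^j\rho_j\equiv0\pmod{\eps^{L+1}} .
\end{equation}

Since $\rho_0=G-\int_0^1H$, this amounts to
\[
 G_0=\int_0^1H(s)\dd s,\qquad G_l=-\sum_{j=1}^l(-\iu)^j[\rho_j]^{[l-j]},\quad1\le l\le L .
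\]
Now $\rho_j$ is built from $G$ and $H$ by sums, products and integrals. So $[\rho_j]^{[l-j]}=[M_j[G]]^{[l]}$ involves only $G_0,\dots,G_{l-j}$, and it does not change when $G$ is truncated at degree $L-j$. The system above is therefore \eqref{eq:recursion}. It expresses each $G_l$ through the earlier coefficients, independently of $L$, so it has exactly one solution, with $G_l\in\LL$.

Let $G$ be this solution and put $Q=\sum_{j=0}^{L+1}(-\iu\eps)^j\sigma_j$, so that $Q(0)=Q(1)=\one$. Modulo $\eps^{L+2}$, the definition of $\sigma_{j+1}$ and \eqref{eq:R} give
\[
 Q'\equiv-\iu\eps\,(GQ-QH-R)\equiv-\iu\eps\,(GQ-QH).
\]
Since $Y'=-\iu\eps HY$, it follows that
\[
 \bigl(\e^{\iu s\eps G}QY\bigr)'=\e^{\iu s\eps G}\bigl(\iu\eps GQ+Q'-\iu\eps QH\bigr)Y\equiv0 .
\]
Comparing $s=1$ with $s=0$ yields $\e^{\iu\eps G}Y(1)\equiv\one$, and $G=F$ by Corollary~\ref{cor:match}.
\end{proof}

\subsection{Error estimates}

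We prove part (ii) in a quantitative form.

\begin{proposition}\label{prop:error}
Assume A.1--A.5 and A.7. There are $C>0$ and $m\in\N_0$, depending only on $L$, $H$ and $H_0$, with the following property. Let $0<T\le1$, let $\hat H$ be a self-adjoint extension of $F(T)$, and write $t\in\R$ as $t=(q+\theta)T$ with $q\in\Z$, $|\theta|<1$ and $q\theta\ge0$. Then, for all $\psi\in\D$,
\begin{equation}\label{eq:bound}
 \norm{(\e^{-\iu t\hat H}-U^{(T)}(t))\psi}
 \le C\bigl(|q|\,T^{L+2}+|\theta|\,T\bigr)\sup_{|r|\le|t|}\norm{U^{(T)}(r)\psi}_m .
\end{equation}
\end{proposition}

\begin{proof}
Put $N=L+2$ and $u(r)=U^{(T)}(r)\psi$. We first consider one period. Fix $k\in\Z$, and let $v(s)=u((k+s)T)$ and $\phi=v(0)$. By A.4 and A.7, $v'=TAv$. Thus $v=\phi+TVv$, where $(Vv)(s)=\int_0^sA(r)v(r)\dd r$. Substituting this equation into itself gives
\begin{equation}\label{eq:taylor1}
 v(1)=\sum_{n<N}T^nY_n(1)\phi+T^N(V^Nv)(1).
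\end{equation}
On the other hand, $\hat H$ agrees with $F(T)$ on $\D$, and $F(T)$ preserves $\D$. So $\phi\in\Dom(\hat H^n)$ and $\hat H^n\phi=F(T)^n\phi$ for all $n$. The spectral theorem and the inequality $|\e^{\iu\lambda}-\sum_{n<N}(\iu\lambda)^n/n!|\le|\lambda|^N/N!$, valid for real $\lambda$, give
\begin{equation}\label{eq:taylor2}
 \Bigl\|\e^{-\iu T\hat H}\phi-\sum_{n<N}\frac{(-\iu TF(T))^n}{n!}\phi\Bigr\|\le\frac{T^N}{N!}\norm{F(T)^N\phi}.
\end{equation}
By Corollary~\ref{cor:match}, the sums in \eqref{eq:taylor1} and \eqref{eq:taylor2} agree below order $N$. That is,
\[
 \sum_{n<N}\Bigl(\eps^nY_n(1)-\frac{(-\iu\eps F(\eps))^n}{n!}\Bigr)=\eps^NE(\eps)
\]
for a polynomial $E$ with coefficients in $\LL$. Setting $\eps=T$, we obtain
\begin{equation}\label{eq:local}
\begin{aligned}
 \norm{v(1)-\e^{-\iu T\hat H}\phi}
 &\le T^N\Bigl(\norm{(V^Nv)(1)}+\norm{E(T)\phi}+\frac{\norm{F(T)^N\phi}}{N!}\Bigr)\\
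 &\le C\,T^N\sup_{0\le s\le1}\norm{v(s)}_m .
\end{aligned}
\end{equation}
In the last step we applied A.5 on $[0,1]$ a total of $N$ times, and used $T\le1$ and the continuity of the finitely many coefficients of $E$ and $F^N$. Hence $C$ and $m$ do not depend on $k$, $T$, $\psi$ or $\hat H$. Enlarging them, we may also assume by A.5 and A.7 that $\norm{(F(T)-H(s))\chi}\le C\norm{\chi}_m$ for all $s\in\R$ and $\chi\in\D$.

Now let $\mu$ be the supremum in \eqref{eq:bound} and $w(r)=\e^{\iu r\hat H}u(r)$. By unitarity, the left-hand side of \eqref{eq:bound} is $\norm{w(t)-w(0)}$, and that of \eqref{eq:local} is $\norm{w((k+1)T)-w(kT)}$. Summing over the $|q|$ periods between $0$ and $qT$ gives
\[
 \norm{w(qT)-w(0)}\le C|q|\,T^N\mu .
\]
Finally, $u$ is differentiable and takes values in $\Dom(\hat H)$, so $w$ is differentiable in $\HH$ with $w'(r)=\iu\,\e^{\iu r\hat H}(F(T)-H(r/T))u(r)$. Therefore $\norm{w(t)-w(qT)}\le C|\theta|\,T\mu$, and \eqref{eq:bound} follows.
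\end{proof}

Under A.6, the supremum in \eqref{eq:bound} is bounded as $T\to0$, uniformly for $t$ in a compact interval. For fixed $t$ we have $|q|\,T\le|t|$, so the error is $\bigo(|t|\,T^{L+1}+T)$, which gives \eqref{eq:est1}. For $t=qT$ with fixed $q$ we have $\theta=0$, which gives \eqref{eq:est2}.

\begin{remark}
The constants can be read off from the first line of \eqref{eq:local}. For example, let $L=0$ and choose $\Gamma,m$ with $\norm{H(s)H(r)\chi}\le\Gamma\norm{\chi}_m$ for all $s,r\in[0,1]$ and $\chi\in\D$. Then $E=0$, the other two terms are each at most $\frac\Gamma2\sup_s\norm{v(s)}_m$, and the error at time $qT$ is at most $\Gamma|q|\,T^2\mu$.
\end{remark}

\subsection{Symmetry and self-adjoint extensions}

For part (iii) we use von Neumann's criterion \cite[Thm.~X.3]{RS}: a densely defined symmetric operator has a self-adjoint extension if some conjugation preserves its domain and commutes with it.

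\begin{proposition}\label{prop:sa}
Under A.8, every $\HFMl{l}$ is symmetric. Under A.7 and A.9, $J\HFMl{l}J=\HFMl{l}$ on $\D$. If all three properties hold, $\HFM$ has a self-adjoint extension for every $T>0$.
\end{proposition}

\begin{proof}
Under A.8, $A(s)$ is skew-symmetric on $\D$. Commutators, real linear combinations and integrals of skew-symmetric elements of $\LL$ are skew-symmetric. By \eqref{eq:magnus} and induction, so is each $\Omega_n(s)$. Hence $\HFMl{l}=\iu\,\Omega_{l+1}(1)$ is symmetric.

Under A.7, the series $s\mapsto Y(s+1)$ solves $Z'=\eps AZ$, so $Y(s+1)=Y(s)Y(1)$ by \eqref{eq:unique}. Taking $s=-1$ gives $Y(-1)=Y(1)^{-1}=\e^{-\Omega(1)}$. Under A.9, antilinearity gives $JA(s)J=-A(-s)$. As $J$ is a real-linear isometry of $\HH$, it commutes with integrals, and induction in \eqref{eq:dyson} yields $JY_n(s)J=Y_n(-s)$. The map $X\mapsto JXJ$, applied coefficientwise, is real-linear and multiplicative, so it commutes with the formal logarithm. Thus
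\[
 J\Omega(1)J=\log\bigl(JY(1)J\bigr)=\log Y(-1)=-\Omega(1).
\]
Since $J\iu=-\iu J$, this means that $J\HFMl{l}J=\HFMl{l}$. As $T$ is real, von Neumann's criterion applies to $\HFM$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The iterated integration-by-parts formula}\label{sec:ibp}

For completeness we derive the first theorem of \cite[Sec.~2.1]{BHLR}, on which the original proof rests. Let $H_1,H_2$ be regular families and $U_1,U_2$ unitary families with $U_1(0)=U_2(0)=\one$. Suppose that $U_2$ and $H_2$ satisfy A.2 and A.4 with $T=1$, and that $(U_1(t)^*\psi)'=\iu U_1(t)^*H_1(t)\psi$ in $\HH$ for all $\psi\in\D$. For arbitrary $T>0$, define $S_j$ and $M_j$ by \eqref{eq:actions}, now with $\K_t(X)=H_1(t)X-XH_2(t)$, and put
\[
 W(s)=\sum_{j=0}^L(-\iu)^jM_j+(-\iu)^{L+1}\K_s(S_{L+1}(s)).
\]

\begin{proposition}
For all $\psi\in\D$ and $t\in\R$,
\[
 (U_1(t)-U_2(t))\psi=\sum_{j=1}^{L+1}(-\iu)^jS_j(t)U_2(t)\psi-\iu\int_0^tU_1(t)U_1(s)^*W(s)U_2(s)\psi\dd s .
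\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:calculus}, $Q=\sum_{j=0}^{L+1}(-\iu)^jS_j$ is $C^1$ and $W$ is regular. Since $S_{j+1}'=\K(S_j)-M_j$, we have $Q'+\iu\K(Q)=\iu W$. The unitaries $U_1^*$ are strongly continuous on the dense subspace $\D$, hence on $\HH$. Splitting the difference quotient as in Lemma~\ref{lem:calculus} therefore gives, in $\HH$,
\[
 (U_1^*QU_2\psi)'=U_1^*\bigl(Q'+\iu\K(Q)\bigr)U_2\psi=\iu\,U_1^*WU_2\psi ,
\]
and the right-hand side is continuous. Integrate from $0$ to $t$, use $Q(0)=\one$, and apply $U_1(t)$.
\end{proof}

\end{document}
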